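# Cotriple cyclic homology of crossed modules in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donadze, Inassaridze, Khmaladze and Ladra related the cotriple cyclic homology of a crossed module of algebras to the cyclic homology of its nerve by two long exact sequences, over a field of characteristic zero. We extend both sequences to every commutative ground ring. To do so we replace cyclic homology by a colimit of cyclic homologies of edgewise subdivisions. We then determine exactly when the original comparison holds. Over a noetherian ring it holds if and only if the relative Hochschild groups are $\mathbb Q$-vector spaces. In characteristic $p$ we give the sharp range in which it holds, and we compute the new theory on smooth algebras as $\Omega^n/B_\infty\Omega^n$.

## 1. Introduction

### 1.1. Setting

Let $k$ be a commutative ring. Algebras are associative and not necessarily unital, and $A_+=k\oplus A$. A *free algebra* is a free non-unital algebra on a set.

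A crossed module $X=(R,A,\rho)$ consists of an algebra $A$, an $A$-bimodule $R$, and a bimodule map $\rho:R\to A$ with $\rho(r)r'=r\rho(r')$. This common value is the product of $R$. The nerve $NX$ is a simplicial algebra with $N_qX=R^q\oplus A$ and Moore complex $R\to A$.

Let $CC(A)$ be the total complex of the cyclic bicomplex, and $CC^{\{2\}}(A)$ that of its first two columns. They compute $HC_*(A)$ and $HH_*(A)$. Applying them to $NX$ and totalizing defines $HC_*(X)$ and $HH_*(X)$. Following [DIKL], let $\beta(X)$ and $\gamma(X)$ be the cokernels of the maps induced by $(0,A,0)\to X$ on $CC^{\{2\}}$ and $CC$. Put
$$hh_n(X)=H_{n+1}\beta(X),\qquad hc_n(X)=H_{n+1}\gamma(X).$$
If $R$ is an ideal, these are the usual relative groups.

The functor $X\mapsto R\times A$ to sets has a left adjoint. It sends $Z$ to the free algebra on $Z\sqcup Z$, together with the ideal generated by the first copy of $Z$. (The proof in [DIKL, §4.1] works over any $k$.) Let $X_\bullet=(R_\bullet,A_\bullet)\to X$ be the cotriple resolution. The *cotriple cyclic homology* of $X$ is the linear map
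$$\xi_n(X):=H_n\big(R_\bullet/[A_\bullet,R_\bullet]\big)\longrightarrow H_n\big(A_\bullet/[A_\bullet,A_\bullet]\big).$$
Over a field, [DIKL] use vector spaces instead of sets. The two cotriples have the same projective objects, and hence the same homology [BB, §5].

**Convention.** If $R$ or $A$ is not projective over $k$, all Hochschild and cyclic complexes are taken in the derived sense: they are applied to $X_\bullet$ and $A_\bullet$. By Lemma 2.1 this changes nothing in the projective case, and in particular nothing over a field.

### 1.2. Previous results

**Theorem** (Donadze–Inassaridze–Khmaladze–Ladra [DIKL, §5]). *If $k$ is a field of characteristic zero, there are natural isomorphisms $c_n:hc_n(X)\to\xi_n(X)$, and hence exact sequences*
$$\cdots\to HC_{n+1}(X)\to\xi_n(X)\to HC_n(A)\to HC_n(X)\to\cdots,\tag{1}$$
$$\cdots\to\xi_{n-1}(X)\to hh_n(X)\to\xi_n(X)\to\xi_{n-2}(X)\to\cdots.\tag{2}$$

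The map $c_n$ is an edge homomorphism and is defined over any $k$; see §3. In positive characteristic, [DIKL] obtain the comparison only for $n=0$.

Their theorem extends the fact that, in characteristic zero, cyclic homology is the derived functor of $A/[A,A]$. That fact is due to Feigin and Tsygan [FT]; for the cotriple form see [IL, DIL]. The separate excision theorem of [DIKL] was later generalized in [DL], and analogues for groups appear in [GLP, DV]. I know of no earlier extension of (1) and (2) beyond characteristic zero.

### 1.3. New results

For $m\ge1$, let $\mu_m$ be the cyclic group of order $m$. Consider the cyclic module
$$E(A)^{[m]}_n=\Big(\ker\big(A_+^{\otimes m(n+1)}\to k\big)\Big)_{\mu_m},$$
where $\mu_m$ rotates the $m$ blocks of length $n+1$. In §2 we construct transition maps and define
$$HC^\infty_*(A)=\operatorname{colim}_j HC_*\big(E(A)^{[j!]}\big).$$
The same construction applied to $NX$ gives $HC^\infty_*(X)$. We also put
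$$\omega_n(X)=H_n\ker\big(HH_1(A_\bullet)\to HH_1(A_\bullet/R_\bullet)\big).$$

**Theorem A.** *For every commutative ring $k$ and every crossed module $X$, there are natural exact sequences*
$$\cdots\to HC^\infty_{n+1}(X)\to\xi_n(X)\to HC^\infty_n(A)\to HC^\infty_n(X)\to\cdots,\tag{3}$$
$$\cdots\to\omega_{n-1}(X)\to hh_n(X)\to\xi_n(X)\to\omega_{n-2}(X)\to\cdots,\tag{4}$$
*and $H_n(A_\bullet/[A_\bullet,A_\bullet])\cong HC_n^\infty(A)$. There are natural maps $HC_*\to HC_*^\infty$ and $B:\xi_*\to\omega_*$. If $\mathbb Q\subset k$, these maps are isomorphisms, and (3), (4) become (1), (2).*

The next theorem replaces the hypothesis of characteristic zero by a necessary and sufficient condition.

**Theorem B.** *For any $k$ and $X$, the following are equivalent.*

1. *$c_n:hc_n(X)\to\xi_n(X)$ is an isomorphism for all $n$.*
2. *$B:\xi_n(X)\to\omega_n(X)$ is an isomorphism for all $n$.*
3. *For every prime $p$, the base change of $\beta(X)$ along $k\to k/p$, $\lambda\mapsto\lambda^p$, is acyclic.*

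*If $k$ is noetherian, they are also equivalent to:*

4. *Every $hh_n(X)$ is a $\mathbb Q$-vector space.*

Thus over a field of characteristic $p$, the original comparison holds in all degrees only when all the relative groups vanish. We can also locate the failure. Write $V^{(1)}$ for the base change of $V$ along Frobenius.

**Theorem C.** *Let $k$ be a field of characteristic $p>0$.*

*(a) There is a natural exact sequence*
$$\cdots\to\delta_n(X)\to hc_n(X)\xrightarrow{c_n}\xi_n(X)\to\delta_{n-1}(X)\to\cdots$$
*and a spectral sequence converging to $\delta_{s+t}(X)$ with*
$$E^2_{s,t}=\begin{cases}\omega_s(X)^{(1)}&t\ge1\text{ odd},\\ \xi_s(X)^{(1)}&t\ge2\text{ even},\\ 0&t\le 0.\end{cases}$$

*(b) Suppose $hh_*(X)\neq0$, and let $\nu$ be least with $hh_\nu(X)\ne0$. Then $c_n$ is bijective for $n\le\nu$, and $c_{\nu+1}$ is surjective. The maps $c_{\nu+1}$ and $c_{\nu+2}$ are never both bijective.*

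*(c) If $R$ and $A$ are finite-dimensional and $R\ne AR+RA$, then $\xi_2(X)$ is infinite-dimensional. In that case no choice of linear maps makes (1) or (2) exact.*

Finally, we compute the new theory for smooth algebras. Let $B_1\Omega^n=d\Omega^{n-1}$. Let $B_{r+1}\Omega^n$ be the space of closed forms that the Cartier operator sends into $(B_r\Omega^n)^{(1)}$. Put $B_\infty=\bigcup_rB_r$.

**Theorem D.** *Let $A$ be a smooth commutative unital algebra over a field of characteristic $p>0$. The natural map $\Omega^n_A=HH_n(A)\to HC_n^\infty(A)$ induces an isomorphism*
$$HC^\infty_n(A)\cong\Omega^n_A/B_\infty\Omega^n_A .$$
*If $I$ is an ideal with $A/I$ smooth, then*
$$\xi_n(I\hookrightarrow A)\cong\ker\big(\Omega^n_A/B_\infty\Omega^n_A\to\Omega^n_{A/I}/B_\infty\Omega^n_{A/I}\big).$$

We also prove that $\xi_*$ and $hh_*$ invert the same morphisms over any ring. This gives excision for the cotriple theory in every characteristic (Corollary 5.2).

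**Sources of the methods.** The homology of free algebras is due to Loday and Quillen [LQ], and we use it in the form of the Cuntz–Quillen $X$-complex [CQ]. Noncommutative Cartier operators, their relation to coinvariants of edgewise subdivisions, and conjugate spectral sequences resembling that of Theorem C(a) are due to Kaledin [K1, K2]. We need a Cartier operator only for free algebras, but over any $\mathbb F_p$-algebra and including $p=2$, so we construct it directly.

## 2. The theory $HC^\infty$

Let $\mathbb T$ be the circle group and $\Lambda[j]$ the representable cyclic set. Let $S_*$ denote singular chains with coefficients in $k$.

For a cyclic set or module $E$, the edgewise subdivision $(\mathrm{sd}_mE)_n=E_{m(n+1)-1}$ has an action of $\mu_m$. It is generated by $t^{n+1}$, where $t$ is the unsigned cyclic operator. The quotient $E^{[m]}$ is again a cyclic set or module, and $(E^{[m]})^{[l]}=E^{[ml]}$.

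We use two standard facts about a cyclic set $Y$.

* The realization $|Y|$ is a $\mathbb T$-space, and $|\Lambda[j]|\cong\mathbb T\times\Delta^j$. The augmented complex $CC(k[Y])$ is naturally quasi-isomorphic to $S_*(E\mathbb T\times_{\mathbb T}|Y|)$ [L, §§7.1–7.2].
* There is a natural homeomorphism $|Y^{[m]}|\cong|Y|/\mu_m$, equivariant for $\mathbb T\cong\mathbb T/\mu_m$ [BHM, §1].

We have $CC_n(k[Y])=\bigoplus_{j\le n}k[Y_j]$. So the functor $Y\mapsto CC(k[Y])$ is free on the models $\Lambda[j]$. In particular, the first fact is realized by a natural chain map out of $CC(k[Y])$.

By the two facts, the augmented complexes $CC(k[Y^{[l]}])$ and $S_*(|Y|/\mathbb T)$ are acyclic on these models. The acyclic models theorem therefore gives natural augmentation-preserving chain maps
$$\sigma_l:CC(k[Y])\to CC(k[Y^{[l]}]),\qquad \pi_Y:CC(k[Y])\to S_*(|Y|/\mathbb T),$$
each unique up to natural homotopy.

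By Yoneda's lemma, the components of $\sigma_l$ are linear combinations of morphisms of the cyclic category. The same formulas define a natural map $\sigma_l:CC(E)\to CC(E^{[l]})$ for any cyclic module $E$. It is a chain map, because every element of $E_j$ is the image of the generator under some map $k[\Lambda[j]]\to E$. Define
$$CC^\infty(E)=\operatorname{colim}\big(CC(E)\xrightarrow{\sigma_2}CC(E^{[2!]})\xrightarrow{\sigma_3}CC(E^{[3!]})\to\cdots\big).$$
Its homology $HC_*^\infty(E)$ does not depend on the choice of the $\sigma_l$.

For an algebra $A$, put $E(A)_n=\ker(A_+^{\otimes(n+1)}\to k)$ and $CC^\infty(A)=CC^\infty(E(A))$. The Hochschild and cyclic complexes of $E(A)$ are naturally quasi-isomorphic to $CC^{\{2\}}(A)$ and $CC(A)$ [L, §§1.4, 2.2]. This gives natural maps $HH_*\to HC_*\to HC_*^\infty$.

**Lemma 2.1.** *Let $\Phi$ be $CC^{\{2\}}$, $CC$ or $CC^\infty$. Let $D_\bullet\to D$ be a simplicial resolution of algebras, with $D$ and all $D_s$ projective over $k$. Then $\operatorname{Tot}\Phi(D_\bullet)\to\Phi(D)$ is a quasi-isomorphism.*

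*Proof.* We argue as in [DIKL, §3.1]. By the Dold–Kan correspondence, $D_\bullet\to D$ is a simplicial homotopy equivalence of modules. Each term of $CC^{\{2\}}(-)$, $CC(-)$ and $CC(E(-)^{[m]})$ is a functor of the underlying module, and every functor preserves simplicial homotopies. The bicomplex spectral sequence proves the claim for these complexes. For $CC^\infty$, pass to the filtered colimit. ∎

**Lemma 2.2.** *Suppose each component of $|Y|$ is $\mathbb T$-homotopy equivalent to a torus on which $\mathbb T$ acts by translations, through a homomorphism with finite kernel. Then*
$$HC_*^\infty(k[Y])\cong H_*(|Y|/\mathbb T;k),$$
*and the map from $HH_*(k[Y])=H_*(|Y|;k)$ is induced by the projection.*

*Proof.* We may assume that $Y$ is connected, with kernel $\mu_g$. Uniqueness in the acyclic models theorem gives three statements:

* $\pi_{Y^{[l]}}\sigma_l\simeq\pi_Y$, under the identification $|Y^{[l]}|/\mathbb T=|Y|/\mathbb T$;
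* $\pi_Y$ induces the same map on homology as $E\mathbb T\times_{\mathbb T}|Y|\to|Y|/\mathbb T$;
* the restriction of $\pi_Y$ to the Hochschild column induces the same map as $|Y|\to|Y|/\mathbb T$.

These hold for every cyclic set. By the first, the maps $\pi_{Y^{[j!]}}$ define a map $HC^\infty_*(k[Y])\to H_*(|Y|/\mathbb T;k)$.

If $g\mid m$, then $|Y|/\mu_m$ is equivariantly homotopy equivalent to a torus on which $\mathbb T/\mu_m$ acts freely. By the second statement, $\pi_{Y^{[m]}}$ is then a quasi-isomorphism. So the map on the colimit is an isomorphism. The third statement gives the last assertion. ∎

For a semigroup $S$, let $S_+$ be $S$ with a unit adjoined. Then $E(k[S])=k[Y(S)]$, where
$$Y(S)_n=S_+^{n+1}\setminus\{(1,\dots,1)\}.$$
A word is *primitive* if it is nonempty and not a proper power. Every nonempty word is uniquely of the form $u^e$ with $u$ primitive.

**Proposition 2.3.** *For a free algebra $F$, we have $HC^\infty_n(F)=0$ for $n>0$, and the natural map $F/[F,F]=HC_0(F)\to HC_0^\infty(F)$ is an isomorphism.*

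*Proof.* Write $F=k[S]$ with $S$ a free semigroup. Decompose $Y(S)$ according to the rotation class of the product of the entries of a simplex.

Consider the piece belonging to a word $u^e$ of length $m$. It is generated by the $(m-1)$-simplex that lists the letters of $u^e$. A simplex of $\Lambda[m-1]$ is a way of cutting $m$ labelled positions on a circle into consecutive, possibly empty, blocks, with a chosen first block. Two such cuttings give the same tuple of words exactly when they differ by a rotation preserving $u^e$. Hence the piece is $\Lambda[m-1]/\mu_e$.

Its realization is $\mathbb T\times_{\mu_e}\Delta^{m-1}$, where $\mu_e$ permutes the vertices cyclically [HM, §7.2]. Contracting the simplex to its barycentre gives
$$|\Lambda[m-1]/\mu_e|\simeq_{\mathbb T}\mathbb T/\mu_e.\tag{5}$$
So the orbit space of each component is contractible, and Lemma 2.2 applies. ∎

Although the proof uses a basis, the resulting quasi-isomorphism $CC^\infty(F)\to F/[F,F]$ is natural for all algebra homomorphisms, since it is the projection onto $H_0$.

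## 3. Proof of Theorem A

### 3.1. Small complexes for a free algebra

For a free algebra $F$, let $U(F)$ be the module generated by bilinear symbols $g\,da$, with $g\in F_+$ and $a\in F$, subject to
$$g\,d(aa')=ga\,da'+a'g\,da.$$
There are maps $d:F\to U(F)$ and $b:U(F)\to F$, where $b(g\,da)=ga-ag$. They satisfy $bd=0$ and $db=0$.

Since $HH_n(F)=0$ for $n\ge2$, the projection from the normalized mixed complex of $F$ onto this two-term mixed complex is a quasi-isomorphism ([LQ, §5], [L, §3.1], [CQ]). Thus $CC^{\{2\}}(F)$ and $CC(F)$ are naturally quasi-isomorphic to
$$\mathcal H(F)=\big(F\xleftarrow{b}U\big),\qquad \mathcal C(F)=\big(F\xleftarrow{b}U\xleftarrow{d}F\xleftarrow{b}U\leftarrow\cdots\big).$$
Put $L(F)=\operatorname{coker}b=F/[F,F]$ and $M(F)=\ker b=HH_1(F)$. The map $d$ induces $B:L\to M$. Let
$$\mathcal D(F)=\big(0\leftarrow M\xleftarrow{d}F\xleftarrow{b}U\leftarrow\cdots\big)\subset\mathcal C(F),$$
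with $M$ in degree 1. For $t\geq 1$,
$$H_t\mathcal D=\operatorname{coker}B\quad(t\text{ odd}),\qquad H_t\mathcal D=\ker B\quad(t\text{ even}).\tag{6}$$

The module $U(F)$ has basis $v\,dx$, where $v$ is a possibly empty word and $x$ is a generator. Identify $v\,dx$ with the word $vx$. Then $b=1-\tau$, where $\tau$ rotates a word by one letter.

For $a\in F$ and $m\ge1$, put $\theta_m(a)=a^{m-1}da\in M(F)$. If $u$ is primitive, $\theta_e(u)$ is the sum of the distinct rotations of $u^e$. Hence $L(F)$ and $M(F)$ are free modules with bases $[u^e]$ and $\theta_e(u)$. Here $e\ge1$ and $u$ runs over primitive words up to rotation. The defining relation of $U(F)$ gives
$$B[u^e]=e\,\theta_e(u),\qquad \theta_m(\lambda a^g)=\lambda^m g\,\theta_{mg}(a)\quad(\lambda\in k,\ g\ge1).\tag{7}$$
In particular, $L,M,\mathcal H,\mathcal C,\mathcal D$ consist of free modules and commute with every base change $k\to k'$.

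### 3.2. Formal complexes

Form an additive category whose objects are finite formal sums of free algebras, and whose morphisms are matrices of formal integer combinations of algebra homomorphisms. A *formal complex* $W$ is a bounded-below chain complex in this category.

A simplicial algebra that is free in each degree gives a formal complex. Formal complexes admit shifts, mapping cones and base change. A functor $\Psi$ from free algebras to modules or non-negative complexes gives a complex $\Psi(W)$, by additive extension and totalization.

Write $\xi_n(W)$, $\omega_n(W)$, $hh_n(W)$, $hc_n(W)$, $\delta_n(W)$ for the homology of $L(W)$, $M(W)$, $\mathcal H(W)$, $\mathcal C(W)$, $\mathcal D(W)$, respectively. Let $c_n:hc_n(W)\to\xi_n(W)$ be induced by $\mathcal C\to H_0\mathcal C=L$.

The complexes $\mathcal H/M[1]$ and $\mathcal C/\mathcal D$ are equal, and they project quasi-isomorphically onto $L$. Also $\mathcal D/M[1]=\mathcal C[2]$. We obtain three exact sequences:
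$$\cdots\to\omega_{n-1}\to hh_n\to\xi_n\to\omega_{n-2}\to\cdots,\tag{8}$$
$$\cdots\to\delta_n\to hc_n\xrightarrow{c}\xi_n\to\delta_{n-1}\to\cdots,\tag{9}$$
$$\cdots\to\delta_{n+2}\to hc_n\xrightarrow{\pm Bc}\omega_n\to\delta_{n+1}\to hc_{n-1}\to\cdots.\tag{10}$$
The connecting map in (10) is $\pm Bc$ because the differential $d:F\to M$ is the projection $F\to L$ followed by $B$. The map $\delta_{n+2}\to hc_n$ factors through $\delta_{n+2}\to hc_{n+2}$, because $\mathcal D\to\mathcal C[2]$ factors through $\mathcal C$.

### 3.3. Crossed modules

Let $G_\bullet=A_\bullet/R_\bullet$. Each $G_s$ is free, and $A_s\to G_s$ has an algebra section. Put
$$W_X=\operatorname{Cone}(A_\bullet\to G_\bullet)[-1].$$
Because of the sections, $\Psi(W_X)$ is quasi-isomorphic to $\ker(\Psi(A_\bullet)\to\Psi(G_\bullet))$ for every $\Psi$. In particular, it has no homology in negative degrees, and $\omega_n(W_X)=\omega_n(X)$.

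Writing $A_s=R_s\oplus G_s$, we have $[A_s,A_s]=[A_s,R_s]\oplus[G_s,G_s]$. So the kernel for $\Psi=L$ is $R_\bullet/[A_\bullet,R_\bullet]$. Hence $\xi_n(W_X)=\xi_n(X)$.

The maps $A_\bullet\to A$, $N_qX_\bullet\to N_qX$ and $NX_s\to G_s$ are resolutions. For each $\Phi$ in Lemma 2.1, we therefore have natural quasi-isomorphisms of total complexes
$$\Phi(A)\leftarrow\Phi(A_\bullet),\qquad \Phi(X)\leftarrow\Phi(NX_\bullet)\to\Phi(G_\bullet),\tag{11}$$
compatible with $A\to NX$. In the non-projective case the left-pointing arrows are identities, by our convention.

Hence $hh_n(W_X)=hh_n(X)$ and $hc_n(W_X)=hc_n(X)$. Up to sign, $c_n$ is the edge homomorphism used in [DIKL]. We put $\delta_n(X)=\delta_n(W_X)$.

*Proof of Theorem A.* By (11) and Proposition 2.3,
$$HC^\infty_n(A)\cong H_nL(A_\bullet),\qquad HC^\infty_n(X)\cong H_nL(G_\bullet).$$
The long exact sequence of $L(A_\bullet)\to L(G_\bullet)$ is (3). Sequence (8) for $W_X$ is (4).

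If $\mathbb Q\subset k$, then $B:L\to M$ is an isomorphism by (7). By (6), free algebras then have no higher cyclic homology. So $HC_*\to HC_*^\infty$ is an isomorphism on free algebras, and by (11) it is an isomorphism for $A$ and $X$. ∎

## 4. The Cartier operator and a connectivity theorem

In this section $k$ is any $\mathbb F_p$-algebra. We write $V^{(1)}=k\otimes_{\mathrm{Fr},k}V$, so that $1\otimes\lambda v=\lambda^p\otimes v$. The $r$-fold twist is $V^{(r)}$. We use the same notation for the base change of a formal complex.

**Proposition 4.1.** *There is an exact sequence*
$$0\to L(F)^{(1)}\xrightarrow{\varphi}L(F)\xrightarrow{B}M(F)\xrightarrow{\kappa}M(F)^{(1)}\to0,$$
*natural for all homomorphisms of free algebras. Every element of $M(F)$ is killed by some iterate $\kappa^r:M(F)\to M(F)^{(r)}$.*

*Proof.* The map $a\mapsto[a^p]$ is additive, because the mixed terms of $(a+a')^p$ fall into rotation orbits of size $p$. It is Frobenius-semilinear. It kills commutators, since $[(aa')^p]=[(a'a)^p]$. It therefore defines a natural map $\varphi$, with $\varphi(1\otimes[u^e])=[u^{pe}]$.

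Define $\kappa:U(F)\to U(F)^{(1)}$ on the basis of words: put $\kappa(v^p)=1\otimes v$, and let $\kappa$ kill the words that are not $p$-th powers. We claim that for all $a\in F$,
$$\kappa\,\theta_m(a)=\begin{cases}1\otimes\theta_{m/p}(a)&p\mid m,\\0&p\nmid m.\end{cases}\tag{12}$$

If $a$ is a primitive word, (12) follows from the description of $\theta_m(a)$ as a sum of rotations. In particular $\kappa(M)\subset M^{(1)}$. This case and (7) give exactness and the assertion about iterates, by inspection of the bases. It remains to prove naturality.

Call a homomorphism $f$ *monomial* if it sends each generator to a scalar multiple of a nonempty word. We first show that $\kappa$ commutes with such an $f$ on $M$. Let $u$ be primitive, and write $f(u)=\lambda v^g$ with $v$ primitive. By (7),
$$f\theta_e(u)=\lambda^e g\,\theta_{eg}(v).$$
If $p\mid e$, then, using $g^p=g$ in $k$,
$$\kappa f\theta_e(u)=\lambda^eg\otimes\theta_{eg/p}(v)=1\otimes\lambda^{e/p}g\,\theta_{eg/p}(v)=f^{(1)}\kappa\theta_e(u).$$
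If $p\nmid e$, then $\kappa\theta_e(u)=0$. Also $\kappa f\theta_e(u)=0$, because either $g=0$ in $k$ or $p\nmid eg$.

Now let $a=\sum_{i=1}^r\lambda_iw_i$ be arbitrary, where the $w_i$ are words. It is the image of $y=y_1+\dots+y_r$ under the monomial homomorphism $y_i\mapsto\lambda_iw_i$ from the free algebra on the $y_i$. The element $\theta_m(y)$ is the sum of all words of length $m$ in the $y_i$. So (12) holds for $y$ by the definition of $\kappa$, and therefore it holds for $a$.

Formula (12) does not involve a choice of generators, and the elements $\theta_m(a)$ span $M(F)$. Hence $\kappa$ is natural on $M$ for all homomorphisms. ∎

By (6) and Proposition 4.1, the double complex $\mathcal D(W)$ has a convergent spectral sequence
$$E^2_{s,t}\Rightarrow\delta_{s+t}(W),\qquad E^2_{s,t}=\begin{cases}\omega_s(W^{(1)})&t\ge1\text{ odd},\\ \xi_s(W^{(1)})&t\ge2\text{ even},\\0&t\le0.\end{cases}\tag{13}$$

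Call a complex *$e$-connective* if its homology vanishes below degree $e$. A bounded-below $e$-connective complex of projectives is homotopy equivalent to a complex of projectives in degrees $\ge e$. It therefore remains $e$-connective after any base change.

**Proposition 4.2.** *Let $W$ be a formal complex and $e$ an integer. Then $\mathcal H(W)$ is $e$-connective if and only if $L(W)$ is. In that case:*

*(a) $M(W)$ is $e$-connective, and $\kappa:\omega_e(W)\to\omega_e(W^{(1)})$ is surjective;*

*(b) $hh_e(W)\cong\xi_e(W)$;*

*(c) $\delta_n(W)=0$ for $n\le e$, and $\delta_{e+1}(W)\cong\omega_e(W^{(1)})$.*

*Proof.* Suppose first that $L(W)$ is $e$-connective. Then so is every $L(W^{(r)})$. Let $Q\subset M$ be the image of $B$. Proposition 4.1 gives exact sequences
$$0\to L(W^{(r+1)})\to L(W^{(r)})\to Q(W^{(r)})\to0,$$
$$0\to Q(W^{(r)})\to M(W^{(r)})\xrightarrow{\kappa}M(W^{(r+1)})\to0.$$
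By the first, every $Q(W^{(r)})$ is $e$-connective. By the second, $\kappa:\omega_n(W^{(r)})\to\omega_n(W^{(r+1)})$ is injective for $n<e$ and surjective for $n=e$.

Thus for $n<e$, all iterates of $\kappa$ are injective on $\omega_n(W)$. But every cycle is killed by some iterate. So $\omega_n(W)=0$ for $n<e$, which proves (a).

By (8), $hh_n(W)\cong\xi_n(W)$ for $n\le e$. This proves (b) and the connectivity of $\mathcal H(W)$.

Applying (a) to $W^{(1)}$ shows that (13) is supported in $s\ge e$, $t\ge1$. The corner term $E^2_{e,1}$ survives, and this proves (c).

Conversely, suppose that $\mathcal H(W)$ is $e$-connective. Since $L(W)$ is bounded below, it is $j$-connective for some $j$. If $j<e$, then $hh_j(W)=0$, and $\omega_{j-2}(W)=0$ by (a). So (8) gives $\xi_j(W)=0$. By induction on $j$, the complex $L(W)$ is $e$-connective. ∎

## 5. Proofs of Theorems B and C

We need a standard lemma.

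**Lemma 5.1.** *Let $K$ be a bounded-below complex of projective modules over a commutative ring $k$.*

*(a) For $a\in k$, the complex $K/aK$ is acyclic if and only if $a$ acts invertibly on $H_*(K)$. In particular, $K$ is acyclic if and only if $K\otimes\mathbb Q$ and all $K/pK$ are acyclic.*

*(b) If $k$ is noetherian and $K\otimes k(\mathfrak p)$ is acyclic for every prime ideal $\mathfrak p$, then $K$ is acyclic.*

*Proof.* (a) If $K/aK$ is acyclic, it is contractible. Then $K\otimes V$ is acyclic for every module $V$ killed by $a$. Applying this to the kernel and cokernel of $a:k\to k$ shows that $a:K\to K$ is a quasi-isomorphism.

Conversely, if $a$ is a quasi-isomorphism, it is a homotopy equivalence. It induces the zero map on $K/aK$, which is therefore acyclic.

(b) Suppose $K$ is not acyclic. Choose an ideal $I$ maximal among those for which $K/IK$ is not acyclic, and replace $k,K$ by $k/I,K/IK$. By (a), every nonzero element of $k$ acts invertibly on $H_*(K)\ne0$. So $k$ is a domain and $H_*(K)=H_*(K\otimes\operatorname{Frac}k)=0$, a contradiction. ∎

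### Proof of Theorem B

Put $W=W_X$. By (9), condition 1 says that $\delta_*(W)=0$.

**Conditions 1 and 2 are equivalent.** This argument applies to any formal complex over any ring. If $\delta_*=0$, then $c$ and $Bc$ are isomorphisms by (9) and (10). So $B$ is an isomorphism.

Conversely, suppose $B$ is an isomorphism in all degrees. We have $\delta_n=0$ for all $n\le j$ when $j$ is sufficiently small. For any such $j$, (9) shows that $c$, and hence $Bc$, is bijective in degrees $\le j$. Then (10) gives $\delta_{j+1}=0$. By induction, $\delta_*=0$.

**Conditions 1 and 3 are equivalent.** By (6) and (7), $\mathcal D(W)\otimes\mathbb Q$ is acyclic. By Lemma 5.1(a), condition 1 therefore holds if and only if $\mathcal D(W)/p$ is acyclic for every $p$.

The complexes $\beta(X)$ and $\mathcal H(W)[1]$ are quasi-isomorphic, bounded below and degreewise projective. So they are homotopy equivalent. It thus suffices to prove the following for a formal complex $V$ over an $\mathbb F_p$-algebra:
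$$\delta_*(V)=0\iff hh_*(V^{(1)})=0.$$

If $hh_*(V^{(1)})=0$, Proposition 4.2 gives $\xi_*(V^{(1)})=\omega_*(V^{(1)})=0$. Then $\delta_*(V)=0$ by (13).

Conversely, suppose $\delta_*(V)=0$, and suppose that there is a least $e$ with $hh_e(V^{(1)})\ne0$. By Proposition 4.2 applied to $V^{(1)}$, the spectral sequence (13) for $V$ is supported in $s\ge e$, $t\ge1$. Hence
$$\omega_e(V^{(1)})\cong\delta_{e+1}(V)=0.$$
On the other hand, $B:L(V)\to M(V)$ is a quasi-isomorphism by the first part of the proof. It is then a homotopy equivalence, and it remains one after twisting. By Proposition 4.2(b),
$$\omega_e(V^{(1)})\cong\xi_e(V^{(1)})\cong hh_e(V^{(1)})\ne0.$$
This is a contradiction.

**Conditions 3 and 4 are equivalent for noetherian $k$.** By Lemma 5.1(a), condition 4 says that every $\beta(X)/p$ is acyclic, hence contractible. This implies condition 3.

Conversely, assume condition 3, and let $\mathfrak p$ be a prime ideal containing $p$. Frobenius commutes with $k/p\to k(\mathfrak p)$, so $(\beta(X)\otimes k(\mathfrak p))^{(1)}$ is acyclic. Frobenius on a field is faithfully flat, so $\beta(X)\otimes k(\mathfrak p)$ is acyclic. Lemma 5.1(b) over $k/p$ now shows that $\beta(X)/p$ is acyclic. ∎

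### Proof of Theorem C

Over a field, twisting is exact and preserves dimension. So (a) follows from (9) and (13).

**(b)** By Proposition 4.2, $\delta_n=0$ for $n\le\nu$ and $\delta_{\nu+1}\cong\omega_\nu^{(1)}$. Sequence (9) gives the stated bijectivity and surjectivity. In particular $hc_\nu\cong\xi_\nu\cong hh_\nu\ne0$. There are now two cases.

*Case 1: $\omega_\nu=0$.* By (10), $\delta_{\nu+2}\to hc_\nu$ is surjective. It factors through the image of $\delta_{\nu+2}$ in $hc_{\nu+2}$, which is $\ker c_{\nu+2}$. So $c_{\nu+2}$ is not injective.

*Case 2: $\omega_\nu\ne0$.* The map $\kappa:\omega_\nu\to\omega_\nu^{(1)}$ is surjective. If $\omega_\nu$ were finite-dimensional, $\kappa$ and all its iterates would be bijective. This is impossible, because each element is killed by some iterate. So $\omega_\nu$ is infinite-dimensional. By (9) there is an exact sequence
$$0\to\operatorname{coker}c_{\nu+2}\to\omega_\nu^{(1)}\to\ker c_{\nu+1}\to0.\tag{14}$$
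Hence $c_{\nu+1}$ and $c_{\nu+2}$ are not both bijective.

**(c)** Put $J(F)=F/F^2$. Define a natural map $\varepsilon:U(F)\to J(F)$ by $\varepsilon(g\,da)=g_0\bar a$, where $g_0$ is the constant term of $g$. It kills each term of the defining relation of $U(F)$, so it is well defined. The composite $\varepsilon B:L\to J$ is the projection.

As in §3.3, the kernel of $J(A_s)\to J(G_s)$ is $R_s/(A_sR_s+R_sA_s)$. So the surjection $\xi_0(X)\to R/(AR+RA)$ induced by $R_0\to R$ factors as
$$\xi_0(X)\xrightarrow{B}\omega_0(X)\xrightarrow{\varepsilon}H_0J(W_X)\to R/(AR+RA).$$
Therefore $\xi_0(X)\ne0$ and $\omega_0(X)\neq0$. By Proposition 4.2(b) we have $\nu=0$, and we are in Case 2.

All the groups $hh_n(X)$, $hc_n(X)$, $HC_n(X)$ and $HC_n(A)$ are finite-dimensional, since their defining complexes are finite-dimensional in each degree. By (14), $\xi_2(X)$ is infinite-dimensional. Its neighbours in (1) are $HC_3(X)$ and $HC_2(A)$. Its neighbours in (2) are $hh_2(X)$ and $\xi_0(X)\cong hh_0(X)$. All four are finite-dimensional, so neither sequence can be exact. ∎

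**Corollary 5.2.** *Over any commutative ring, a morphism of crossed modules induces an isomorphism on $\xi_*$ if and only if it induces one on $hh_*$.*

*In particular, over any field, an algebra $I$ is $H$-unital if and only if the natural map $HC^\infty_*(I)\to\xi_*(I\hookrightarrow A)$ is an isomorphism for every algebra $A$ containing $I$ as an ideal.*

*Proof.* Let $W$ be the cone of $W_X\to W_{X'}$. We must show that $L(W)$ is acyclic if and only if $\mathcal H(W)$ is. By Lemma 5.1(a), we may assume that $k$ is an $\mathbb F_p$-algebra or a $\mathbb Q$-algebra. The first case follows from Proposition 4.2. In the second case $\omega_*\cong\xi_*$, and the claim follows from (8) and boundedness below.

For the second statement, apply the first to $(I,I,\mathrm{id})\to(I\hookrightarrow A)$. The nerve of the source resolves $0$, so (3) gives $\xi_*(I,I,\mathrm{id})=HC^\infty_*(I)$. The map on $hh_*$ is $HH_*(I)\to HH_*(A,I)$. By Wodzicki's theorem [W], this is an isomorphism for all $A$ exactly when $I$ is $H$-unital. ∎

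## 6. Proof of Theorem D

Let $k$ be a field of characteristic $p$. We use three classical facts. The first two hold for smooth algebras and, by passage to filtered colimits, for polynomial algebras in any set of variables.

* There is a natural isomorphism $HH_n\cong\Omega^n$, under which Connes' operator is $d$ [L, §§2.3, 3.4].
* The Cartier operator gives a natural exact sequence $0\to B_1\Omega^n\to Z\Omega^n\to(\Omega^n)^{(1)}\to0$, where $Z\Omega^n$ denotes the closed forms [Kz, Theorem 7.2].
* If $D_\bullet\to D$ is a simplicial resolution of a smooth algebra by polynomial algebras, then $\Omega^n_{D_\bullet}\to\Omega^n_D$ is a resolution. Indeed, it computes the derived exterior power of the cotangent complex, and that complex is the projective module $\Omega^1_D$ [I].

**Step 1: polynomial algebras.** Let $P$ be the augmentation ideal of a polynomial algebra. Then $P=k[S]$, where $S$ is the semigroup of nonconstant monomials. The cyclic set $Y(S)$ is the disjoint union of pieces $Y_w$, one for each monomial $x^w\ne1$.

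Fix $w$, with nonzero exponents $w_1,\dots,w_s$ and greatest common divisor $g$. The cyclic set $Y_w$ is the product of the corresponding one-variable pieces. By (5),
$$|Y_w|\simeq_{\mathbb T}\prod_{i=1}^s\mathbb T/\mu_{w_i},$$
so Lemma 2.2 applies.

Identify the weight-$w$ part of $\Omega^*_{P_+}$ with $\bigwedge^*k^s$ by
$$x^w\,d\log x_{i_1}\wedge\dots\wedge d\log x_{i_n}\longleftrightarrow e_{i_1}\wedge\dots\wedge e_{i_n}.$$
Then $d$ is exterior multiplication by $w$.

Work for a moment over $\mathbb Z$. The class $x_i^{w_i-1}dx_i$ generates $H_1$ of the $i$-th circle. By the Künneth formula, the identification above is the usual identification of the homology of the torus with an exterior algebra.

The orbit space is the quotient of this torus by a circle subgroup. So the projection is surjective on homology, and its kernel is the ideal generated by a primitive vector of $\mathbb Z^s$. This kernel contains $d(x^w)=w$, because the image of Connes' operator vanishes in cyclic homology. The primitive vector is therefore $\pm w/g$.

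All these homology groups are free. Returning to $k$, the map $HH_*(P)_w\to HC^\infty_*(P)_w$ is therefore surjective, with kernel $(w/g)\wedge\bigwedge^*k^s$.

We claim that this kernel is the weight-$w$ part of $B_\infty\Omega^*$. Write $w=p^aw'$, where the vector $w'$ is not divisible by $p$. In $k^s$, the vector $w'$ is a nonzero multiple of $w/g$. We use induction on $a$.

* If $a=0$, the complex $(\bigwedge^*k^s,\,w\wedge-)$ is exact. The closed forms and the exact forms both equal $w'\wedge\bigwedge^*k^s$, and $B_\infty$ lies between them.
* If $a>0$, then $d=0$ in weight $w$. The Cartier operator is the isomorphism onto the twist of weight $w/p$ that preserves each $e_{i_1}\wedge\dots\wedge e_{i_n}$. The space $B_\infty$ is the preimage of $B_\infty^{(1)}$, and $w'$ has coordinates in $\mathbb F_p$. So the claim for $w/p$ implies the claim for $w$.

Thus $HC_0^\infty(P)=P$, and for $n\ge1$,
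$$HC^\infty_n(P)=\Omega^n_{P_+}/B_\infty\Omega^n_{P_+}.\tag{15}$$
This identification is natural for all homomorphisms, since it is induced by the natural map from $HH_n(P)$.

**Step 2: smooth algebras.** Choose a simplicial resolution $P_\bullet\to A$ by free commutative non-unital algebras. Then $(P_\bullet)_+$ is a polynomial resolution of the smooth algebra $A_+\cong k\times A$.

Call a functor $\Psi$ *good* if $\Psi((P_\bullet)_+)\to\Psi(A_+)$ is a resolution. Good functors are closed under Frobenius twists and filtered colimits. If two terms of a short exact sequence are good, so is the third.

Each $\Omega^n$ is good, and $B_1\Omega^0=0$. The sequences
$$0\to B_1\Omega^n\to Z\Omega^n\to(\Omega^n)^{(1)}\to0,\qquad 0\to Z\Omega^n\to\Omega^n\to B_1\Omega^{n+1}\to0$$
show by induction on $n$ that every $B_1\Omega^n$ is good. The sequences
$$0\to B_1\Omega^n\to B_{r+1}\Omega^n\to(B_r\Omega^n)^{(1)}\to0$$
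show by induction on $r$ that every $B_r\Omega^n$ is good. Hence $\Omega^n/B_\infty\Omega^n$ is good.

By Lemma 2.1, there is a spectral sequence
$$H_s\big(HC^\infty_t(P_\bullet)\big)\Rightarrow HC^\infty_{s+t}(A).$$
By (15) and goodness, it is concentrated in the column $s=0$, where its terms are $\Omega^t_A/B_\infty\Omega^t_A$. The corresponding spectral sequence for $HH$ is also concentrated in that column, with terms $\Omega^t_A$, and it maps to the first by the quotient maps. This proves the first assertion.

For $X=(I\hookrightarrow A)$, the nerve resolves $A/I$. So $HC_*^\infty(X)=HC_*^\infty(A/I)$ by Lemma 2.1. The maps $\Omega^n_A\to\Omega^n_{A/I}$ are surjective, so (3) breaks into short exact sequences. This proves the second assertion. ∎

## 7. Examples

For $X=(A,A,\mathrm{id})$ we have $hh_*=HH_*(A)$, $hc_*=HC_*(A)$ and $\xi_*=HC^\infty_*(A)$.

**1. Both degrees in Theorem C(b) occur as the first failure.** Let $k$ be a field of characteristic $p$. For $A=xk[x]$ we have $\nu=0$ and $\xi_1=0$, while $hc_1\neq0$ by (6) and (7). So $c_1$ is not injective. For $A=k$ we again have $\nu=0$, and Theorem D gives $\xi_n=0$ for $n>0$. Here $c_1$ is bijective, and $c_2$ is the map $k\to0$.

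**2. The integers.** Let $k=A=\mathbb Z$. The complex $L(A_\bullet)$ consists of free abelian groups. Its reduction modulo $p$ computes $HC^\infty_*(\mathbb F_p)$ over $\mathbb F_p$, which vanishes in positive degrees by Theorem D. By the universal coefficient theorem, $\xi_n$ is uniquely divisible for $n>0$, so it equals $HC_n(\mathbb Q)$. Thus for $i\ge1$,
$$hc_{2i}=\mathbb Z,\qquad \xi_{2i}=\mathbb Q.$$

**3. The original comparison can hold nontrivially over $\mathbb Z$.** Let $k=\mathbb Z$ and $A=\operatorname{colim}_jM_{j!}(\mathbb Z)$, with the unital block-diagonal inclusions. By Morita invariance, $HH_0(A)=\mathbb Q$ and $HH_n(A)=0$ for $n>0$. By Theorem B, sequences (1) and (2) are exact for $(A,A,\mathrm{id})$, although no prime is invertible in $A$.
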